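# On the critical density of voter model percolation in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal equilibria of the voter model on $\mathbb Z^d$, $d\ge3$, are random fields with correlations of order $|x|^{2-d}$. Ráth and Valesin showed that they have a nondegenerate percolation threshold $\alpha_c(d)$ when $d\ge5$. We prove that $\alpha_c(d)$ is equivalent to $1/((e^2-1)d)$ as $d$ tends to infinity. The $1/(2d)$ law of Bernoulli percolation therefore fails for this model: correlations lower the threshold by the asymptotic factor $2/(e^2-1)$. We also find the asymptotic threshold at each finite time, for the model started from a product measure.

## 0. Introduction

The voter model, the Gaussian free field and random interlacements give three classical examples of percolation with correlations of order $|x|^{2-d}$. In high dimension, the leading behavior of the critical level was found by Sznitman [15, 16] for interlacements and by Drewitz and Rodriguez [7] for the free field. In both cases it corresponds to a critical density $d^{-1+o(1)}$, in line with the equivalent $1/(2d)$ for Bernoulli site percolation [8].

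The percolation problem for the voter model goes back to [9, 4]. The transition was shown to be nondegenerate for $d\ge5$ in [13]. The threshold is known to converge to the Bernoulli value when the range of interaction grows [14], or when fast stirring is added [3]. For the nearest-neighbor model, simulations in dimension three give a threshold well below the Bernoulli value [11]. As far as we know, the behavior of the threshold for large $d$ was unknown, and a strict inequality between the two thresholds had not been proved in any dimension $d\ge3$. This article answers both questions in high dimension.

In the voter model, each site of $\mathbb Z^d$ holds an opinion $0$ or $1$, and at rate one it copies the opinion of a uniformly chosen neighbor. Let $\mu_{\alpha,t}$ be the law at time $t$ when the initial opinions are independent and equal to $1$ with probability $\alpha$. As $t\to\infty$ these laws converge to a measure $\mu_{\alpha,\infty}$. For $d\ge3$, the limits are exactly the extremal stationary measures; see [10]. Sites with opinion $1$ are called open. For $t\in[0,\infty]$ we set
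$$\alpha_c(d,t)=\inf\{\alpha;\ \mu_{\alpha,t}[\text{there is an infinite open cluster}]>0\},$$
and $\alpha_c(d)=\alpha_c(d,\infty)$. The measures $\mu_{\alpha,t}$ increase stochastically with $\alpha$. We define
$$\chi(t)=\Big(\frac32-\theta\Big)e^{2\theta}-\frac12,\qquad\text{where }\theta=1-e^{-t}.\tag{0.1}$$
This function increases strictly from $\chi(0)=1$ to $\chi(\infty)=(e^2-1)/2$.

**Theorem 0.1.** *For every $t\in[0,\infty]$,*
$$\lim_{d}\,2d\,\alpha_c(d,t)=\frac1{\chi(t)}.\tag{0.2}$$
*In particular,*
$$\lim_d\,d\,\alpha_c(d)=\frac1{e^2-1}.\tag{0.3}$$

The case $t=0$ is the known result on the Bernoulli threshold $p_c(d)$. Thus $\alpha_c(d)/p_c(d)\to2/(e^2-1)=0.313\ldots$, and $\alpha_c(d)<p_c(d)$ for large $d$. Also, for any $t<t'$, one has $\alpha_c(d,t')<\alpha_c(d,t)$ when $d$ is large. A strict decrease in time of this kind was suggested for planar majority dynamics in [2]; finite-time thresholds of the planar voter model appear in [1].

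The constant has a simple origin. Two neighbors have a common ancestor with probability close to $1/(2d)$. A site therefore has on average one such neighbor, however large $d$ is. Open sites come in small trees, $\chi(t)$ is the limiting mean size of the tree containing a given site, and the transition occurs when $2d\,\alpha\,\chi(t)$ is close to $1$.

Let us comment on the proof. The main point is the absence of percolation when $2d\alpha\chi(\infty)<1$, and here we use the key idea of Sznitman [16]. One proves a Peierls-type bound at short range, where the lattice resembles a tree. One makes it strong enough to beat the combinatorial cost, $c^d$ per leaf, of a dyadic renormalization scheme. The long-range dependence between the leaves is absorbed by a slight increase of the density.

For this last step we follow the ancestral lines for a time $(\log d)^2$, and then apply an inequality of Ráth and Valesin. Letting the lines spread out before estimating coalescence is an idea of [13], also used in [3].

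The local bound needs a new argument. In [16] each step of a path gains a small power of $d$. Here it gains only a constant factor, and neighboring sites are not asymptotically independent at this precision. We compute the weight of an induced path of length $\sqrt{\log d}$ up to a negligible error. We then extract from a crossing a chain of such paths, each starting after the last visit to the relatives of the previous one. The members of the chain have disjoint ancestries, and their weights multiply.

For the opposite inequality we use a weighted second moment. This method goes back to Cox and Durrett [6] for oriented percolation, and the use of partly oriented paths to Kesten [8]. Dyadic trees and a weighted second moment were also used recently by Charbonneau and Michelen [5] to find the order of the threshold for void percolation. Our weights favor short-range coalescence along the path. The remaining coalescence is controlled by a projection on which these weights have no effect.

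Section 1 contains notation and estimates on coalescing walks. Section 2 develops the renormalization scheme, and Section 3 proves the local bound that starts it. Section 4 constructs an infinite cluster. Section 5 completes the proof of Theorem 0.1.

Throughout, $t\in[0,\infty]$ is fixed. The letter $c$ denotes positive constants which may change from line to line and never depend on $d$. They may depend on $t$ and on the parameters $a,a'$ introduced below. Further dependence is shown in the notation.

## 1. Notation and estimates on coalescing walks

This section collects the random walk bounds that we need, recalls the dual description of the model, and introduces the trees behind (0.1).

We write $|\cdot|$ for the $\ell^1$-norm, and $B(x,r)$, $S(x,r)$ for the $\ell^\infty$-ball and sphere. A *path* is a finite sequence of distinct sites in which consecutive sites are neighbors. It is *induced* if no other two of its sites are neighbors.

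Let $(X_s)$ be the rate-one simple random walk started at $0$, with transition probabilities $p_s(x)$ and Green function $g(x)=\int_0^\infty p_s(x)\,ds$. Let $h(x)=h_d(x)\le g(x)$ be the probability that the walk started at $x$ hits $0$. This is also the probability that two independent walks started at $0$ and $x$ meet.

We use two bounds from Lemma 1.2 of [15], also recalled in Section 1 of [7]:
$$\sup_{|x|=j}P_x[\text{the walk is in }\{|y|\le j\}\text{ after some jump}]\le c(j)/d\quad\text{for }j\ge0,\tag{1.1}$$
$$g(x)\le(cd/|x|)^{d/2-2}\quad\text{for }d\ge5,\ x\ne0.\tag{1.2}$$

**Lemma 1.1** ($d\ge c$).
$$h(x)\le P_x[\text{the walk is in }\{|y|\le1\}\text{ after some jump}]\le c/d\quad\text{for }x\ne0,\tag{1.3}$$
$$h(x)\le|x|^{-d/5}\quad\text{for }|x|\ge d^2,\tag{1.4}$$
$$h(x)\le c\,d^{-2}|x|^{-5}\quad\text{for }|x|\ge2,\tag{1.5}$$
$$E[h(z+X_s)]\le e^{-(\log d)^2/3}\quad\text{for }z\in\mathbb Z^d,\ s\ge(\log d)^2.\tag{1.6}$$

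*Proof.* By (1.1), a walk started at distance $j\ge1$ from $0$ reaches distance $j-1$ with probability at most $c(j)/d$. The bound (1.3) follows from this and from (1.1) with $j=1$. The strong Markov property also gives $h(x)\le c(j)d^{-j}$ for $|x|\ge j$.

When $|x|\ge d^2$, (1.2) gives $h(x)\le(c|x|^{-1/2})^{d/2-2}$, whence (1.4). For (1.5), take $j=2$ if $|x|<12$, take $j=12$ if $12\le|x|\le d^2$, and use (1.4) otherwise.

Finally, $p_r(z)\le p_r(0)=\psi(r/d)^d$, where
$$\psi(u)=\int_0^1e^{-u(1-\cos\pi v)}dv\le\int_0^1e^{-2uv^2}dv\le\int_0^1\Big(1+\frac{4uv^2}3\Big)^{-3/2}dv\le(1+u)^{-1/2}.$$
The left-hand side of (1.6) is thus at most $\int_s^\infty(1+r/d)^{-d/2}dr\le6(1+s/d)^{1-d/2}$, and (1.6) follows. ∎

We now recall the dual construction; see [10] or [13]. Each site carries an independent rate-one Poisson process of *rings*. Each ring points to an independent, uniformly chosen neighbor. The *line* $(Y^x_s)_{s\ge0}$ starts at $x$ and follows the rings it encounters. Lines are simple random walks, which move independently until they meet and together afterwards.

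For $T\in[0,\infty]$, we write $x\sim_Ty$ if the lines from $x$ and $y$ meet at some finite time $s\le T$. We let $N_T(K)$ be the number of classes of $\sim_T$ that meet $K$. Declaring the classes of $\sim_t$ open independently with probability $\alpha$ yields a configuration $\xi$ of law $\mu_{\alpha,t}$. We denote the underlying probability by $\mathbb P$.

The next observation is standard.

**Lemma 1.2.** *Let $K_1,\dots,K_r$ be finite sets and $T\in[0,\infty]$. Let $\mathcal N$ be the event that $x\not\sim_Ty$ whenever $x\in K_i$, $y\in K_j$, $i\neq j$. For any function $f\ge0$ of the lines from these sets up to time $T$,*
$$\mathbb E[f\,1_{\mathcal N}]\le\overline{\mathbb E}[f],$$
*where under $\overline{\mathbb E}$ the $r$ families of lines keep their laws and are independent. The same holds when the ring times are fixed and the directions are independent with arbitrary laws.*

*Proof.* Until two families meet, they occupy different sites and read different rings. The process stopped at the first such meeting therefore has the same law in both models. Hence $\mathbb E[f1_{\mathcal N}]=\overline{\mathbb E}[f1_{\mathcal N}]$. ∎

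We also use Lemma 5.1 of [13]: for finite $Z\subseteq\mathbb Z^d$ and $\alpha\in(0,1)$,
$$\mu_{\alpha,\infty}[\text{all sites of }Z\text{ are open}]\le\alpha^{|Z|}\prod_{\{z,z'\}\subseteq Z,\ z\ne z'}\big(1+(\alpha^{-2}-1)h(z-z')\big).\tag{1.7}$$

Let $\tau_x$ be the time of the first ring at $x$. We write $x\to y$ if this ring points to $y$, $\tau_x<\tau_y$ and $\tau_x\le t$. The edge $\{x,y\}$ is then called *tied*, and $x\sim_ty$.

Each site has at most one outgoing arrow, and $\tau$ increases along arrows. Consequently any finite set of tied edges forms a forest. Each of its trees has exactly one *root*, meaning a site with no outgoing arrow in this set.

For a path $\gamma$, let $F(\gamma)$ be the set of its tied edges and $m(\gamma)=|F(\gamma)|$. With $\theta$ as in (0.1) and $a>0$, set
$$w_n=\frac{2^{n-1}}{n!}\big(n\theta^{n-1}-(n-1)\theta^n\big),\qquad u_k(a)=\sum_{r\ge1}\ \sum_{\substack{n_1+\dots+n_r=k\\ n_i\ge1}}\ \prod_{i=1}^r(a\,w_{n_i}).$$
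Then $w_1=1$, and summing the exponential series gives $\sum_{n\ge1}w_n=\chi(t)$.

Let $\lambda(a)>0$ be the solution of $a\sum_nw_n\lambda^n=1$. It is larger than $1$ if $a\chi(t)<1$, and smaller than $1$ if $a\chi(t)>1$. The sequence $u_k(a)\lambda(a)^k$ is the renewal sequence of an aperiodic law with finite mean. Hence
$$u_k(a)\le\lambda(a)^{-k},\qquad\lim_ku_k(a)\lambda(a)^k>0.\tag{1.8}$$

**Lemma 1.3.** *Let $\alpha=a/(2d)$, and let $\gamma$ be a path with $k$ sites. The quantity $(2d)^k\alpha^k\,\mathbb E[\alpha^{-m(\gamma)}]$ does not depend on the choice of $\gamma$. It is at most $u_k(a)$, and for fixed $k$ it tends to $u_k(a)$ as $d\to\infty$.*

*Proof.* All edges of a path with $n$ sites are tied exactly when three conditions hold:

- the first ring times increase along the path up to some site, and then decrease;
- all of these times, except possibly the largest, are at most $t$;
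- the first rings at the other $n-1$ sites point towards that site.

There are $2^{n-1}$ admissible orders. The probability of this event is therefore $w_n(2d)^{-(n-1)}$.

Let $F$ be a set of edges of $\gamma$ whose components, isolated sites included, have $n_1,\dots,n_r$ sites. Then $r=k-|F|$, and by independence
$$\mathbb P[F\subseteq F(\gamma)]=(2d)^{-|F|}\prod_iw_{n_i}.$$
These probabilities determine the law of $F(\gamma)$. The upper bound follows from $\alpha^{-m(\gamma)}\le\sum_{F\subseteq F(\gamma)}\alpha^{-|F|}$. The limit follows because $\mathbb P[F\subsetneq F(\gamma)]\le c(k)d^{-|F|-1}$. ∎

## 2. From local to global

In this section we reduce the absence of percolation to an estimate in a single box. The scheme is that of [16], with the simplified geometry of Ráth [12].

We fix $0<a<a'\le1$ and set
$$\alpha=\frac a{2d},\qquad\beta=\frac{a'}{2d},\qquad\overline T=(\log d)^2,\qquad L_n=100^nd^5.$$
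We let $T=t$ if $t<\infty$, and $T=\overline T$ if $t=\infty$. We take $d$ large enough that $T\le\overline T$.

By the Markov property we can realize the configuration as
$$\xi(x)=\eta(Y^x_T),\tag{2.1}$$
where $\eta$ is independent of the rings up to time $T$. The law of $\eta$ is $\mu_{\alpha,0}$ if $t<\infty$, and $\mu_{\alpha,\infty}$ if $t=\infty$.

Let $A_n(y)$ be the event that an open path joins $B(y,L_n)$ to $S(y,2L_n)$. A set $Z$ is called *sparse* if $|Z|\le d^3$ and, in the case $t=\infty$, $h(z-z')\le d^{-10}$ for all distinct $z,z'\in Z$.

A *family of certificates* is a random collection $\mathcal Z$ of sparse subsets of $B(0,3L_0)$, the empty set being allowed, with two properties:

1. $\mathcal Z$ is determined by the rings in $B(0,3L_0)\times[0,T]$.
2. On $A_0(0)$, the field $\eta$ equals $1$ throughout some member of $\mathcal Z$.

Its *weight* is $p_0=\mathbb E\big[\sum_{Z\in\mathcal Z}\beta^{|Z|}\big]$.

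**Proposition 2.1** ($d\ge c$). *For any family of certificates and any $n\ge0$,*
$$\mathbb P[A_n(0)]\le(401^{2d}p_0)^{2^n}.\tag{2.2}$$

*Proof.* Let $i\ge1$ and $y\in L_i\mathbb Z^d$. A path realizing $A_i(y)$ contains sites at $\ell^\infty$-distances $1.2L_i$ and $1.8L_i$ from $y$. Choose $y_1,y_2\in L_{i-1}\mathbb Z^d$ within $\ell^\infty$-distance $L_{i-1}$ of these two sites. Then $A_{i-1}(y_1)$ and $A_{i-1}(y_2)$ occur, and
$$y_1,y_2\in B(y,2L_i),\qquad|y_1-y_2|_\infty\ge0.58L_i.$$
There are at most $401^{2d}$ such pairs.

Iterating, we cover $A_n(0)$ by at most $401^{2d\,2^n}$ events of the form $\bigcap_{y\in\mathcal L}A_0(y)$. Here $\mathcal L$ is the set of $2^n$ leaves of a dyadic tree. The boxes $B(y,3L_0)$ of the leaves below a vertex of height $i-1$ lie within $\ell^\infty$-distance $6L_{i-1}$ of this vertex. Hence, if the last common ancestor of two leaves has height $i$, their boxes are at distance at least $L_i/4$.

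Fix $\mathcal L$, and let $\mathcal Z_y$, $y\in\mathcal L$, be the translated families. They are independent of each other and of $\eta$. Choose $Z_y\in\mathcal Z_y$ for each $y$, and let $Z$ be the union of these disjoint sets. We claim that
$$\mathbb P[\eta=1\text{ on }Z\mid\text{rings up to time }T]\le\beta^{|Z|}.\tag{2.3}$$

This is clear if $t<\infty$. If $t=\infty$, sparseness and (1.4) give, for each $z\in Z$,
$$\sum_{z'\in Z\setminus\{z\}}h(z-z')\le d^{-7}+d^3\sum_{i\ge1}2^{i-1}(L_i/4)^{-d/5}\le2d^{-7}.$$
By (1.7), the left-hand side of (2.3) is then at most $\big(\alpha\exp\{8a^{-2}d^{-5}\}\big)^{|Z|}$. This proves the claim for $d\ge c$.

Summing (2.3) over the choices of the $Z_y$ and using independence, we obtain $\mathbb P[\bigcap_{y\in\mathcal L}A_0(y)]\le p_0^{2^n}$. The bound (2.2) follows. ∎

## 3. Local crossing bounds

We now construct a family of certificates whose weight is much smaller than $401^{-2d}$. We keep the notation of Section 2 and assume that $a'\chi(t)<1$. We set
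$$\lambda=\lambda(a')>1,\qquad k=\lceil\sqrt{\log d}\,\rceil.$$
With this choice $(ck^2)^k=d^{o(1)}$, while $\lambda^k$ exceeds every power of $\log d$.

**Theorem 3.1** ($d\ge c$). *There is a family of certificates with $p_0\le e^{-d^2/2}$.*

The first step shows that, along a short induced path, only the tied edges matter.

**Lemma 3.2** ($d\ge c$). *For any induced path $\gamma$ with $k$ sites,*
$$\mathbb E[\beta^{N_T(\gamma)}]\le2(2d\lambda)^{-k}.\tag{3.1}$$

*Proof.* Since $N_T\ge N_t$, it suffices to bound $\mathbb E[\beta^{N_t(\gamma)}]$. View the distinct positions of the lines from $\gamma$ as particles. Call a jump *special* if the particle lands at distance at most $1$ from another particle. A special jump is a *merger* if it lands on another particle, and an *approach* otherwise.

Up to the next special jump, the particles move independently. Applying (1.3) to the differences of pairs, and then the strong Markov property, we find
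$$\mathbb P[\text{there are at least }r\text{ special jumps}]\le(ck^2/d)^r.\tag{3.2}$$

As long as no approach has occurred, any two neighboring occupied sites form an edge of $\gamma$, and neither of them has rung. Indeed, this holds initially because $\gamma$ is induced. A merger only vacates a site. A jump which is not special vacates a site and creates a particle with no occupied neighbor.

Thus, in the absence of an approach, each merger up to time $t$ takes place along a different tied edge of $\gamma$, and $N_t(\gamma)\ge k-m(\gamma)$. If there is an approach and $N_t(\gamma)=k-r$, there are at least $r+1$ special jumps. Lemma 1.3, (1.8) and (3.2) give
$$\mathbb E[\beta^{N_t(\gamma)}]\le\beta^k\,\mathbb E[\beta^{-m(\gamma)}]+\sum_{r=0}^{k-1}\beta^{k-r}\Big(\frac{ck^2}d\Big)^{r+1}\le(2d)^{-k}\Big(\lambda^{-k}+\frac{k(ck^2)^k}{d}\Big).$$
The last fraction is $d^{-1+o(1)}$, whereas $\lambda^{-k}=d^{-o(1)}$. ∎

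For a path $\gamma$ we define its sets of *ancestors* and of *relatives* by
$$Z(\gamma)=\{Y^z_T;\ z\in\gamma\},\qquad\mathcal C(\gamma)=\{v;\ v\sim_Tz\text{ for some }z\in\gamma\}.$$
Note that $|Z(\gamma)|=N_T(\gamma)$. Given $S\subseteq\mathbb Z^d$, we say that $\gamma$ is *$S$-crowded* if $t=\infty$ and $h(z-z')>d^{-10}$ for some $z\in Z(\gamma)$ and $z'\in S\cup(Z(\gamma)\setminus\{z\})$.

**Lemma 3.3** ($d\ge c$). *For any site $x$ and any set $S$ with $|S|\le d^3$,*
$$\sum_\gamma\mathbb E\Big[|\mathcal C(\gamma)|\big(\beta^{N_T(\gamma)}+1\{\gamma\text{ is }S\text{-crowded}\}\big)\Big]\le\frac1{4d},\tag{3.3}$$
*where the sum runs over the induced paths with $k$ sites starting at $x$.*

*Proof.* Fix $\gamma$, and let $J_z$ be the number of jumps of $Y^z$ up to time $T$. It is a Poisson variable with mean $T$.

Given the lines from $\gamma$, the line from a site $v$ moves as an independent walk $v+X$ until it meets one of them. The number of sites $v$ for which $v+X$ meets $Y^z$ by time $T$ is the size of $\{Y^z_s-X_s;\ s\le T\}$. Hence
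$$\mathbb E\big[|\mathcal C(\gamma)|\ \big|\ \text{lines from }\gamma\big]\le G,\qquad\text{where }G=\sum_{z\in\gamma}(1+T+J_z).$$
We have $\mathbb E[G^2]\le c(k\overline T)^2$. Chernoff's bound gives $\mathbb P[G>5k\overline T]\le ke^{-\overline T}$.

Let $t=\infty$. We apply Markov's inequality and (1.6) to each pair formed by a line and a point of $S$. We do the same for each pair of lines that have not met by time $T$, using Lemma 1.2; the difference of two independent walks at time $T$ is a walk at time $2T$. This gives
$$\mathbb P[\gamma\text{ is }S\text{-crowded}]\le(kd^3+k^2)\,d^{10}e^{-\overline T/3}.$$

For every $t$, the event $H=\{G>5k\overline T\}\cup\{\gamma\text{ is }S\text{-crowded}\}$ thus has probability at most $e^{-\overline T/4}$. By (3.1) and the Cauchy–Schwarz inequality, the term of (3.3) indexed by $\gamma$ is at most
$$5k\overline T\,\mathbb E[\beta^{N_T(\gamma)}]+2\,\mathbb E[G1_H]\le10k\overline T(2d\lambda)^{-k}+ck\overline Te^{-\overline T/8}.$$
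There are at most $(2d)^{k-1}$ paths. Both $k\overline T\lambda^{-k}$ and $k\overline T(2d)^ke^{-\overline T/8}$ tend to $0$, and (3.3) follows. ∎

*Proof of Theorem 3.1.* A *chain* is a sequence $\omega=(\gamma_j,v_j)_{1\le j\le d^2}$ of induced paths $\gamma_j$ with $k$ sites and of sites $v_j$, all contained in $B(0,2L_0)$. We require that $\gamma_1$ starts in $B(0,L_0)$, and that $\gamma_{j+1}$ starts at a neighbor of $v_j$.

The chain is *realized* if $v_j\in\mathcal C(\gamma_j)$ for all $j$, and no site of $\gamma_i\cup\{v_i\}$ is related by $\sim_T$ to a site of $\gamma_j\cup\{v_j\}$ when $i\ne j$. For a realized chain we set
$$S_j=\bigcup_{i<j}Z(\gamma_i),\qquad Z(\omega)=\bigcup_{j:\ \gamma_j\text{ is not }S_j\text{-crowded}}Z(\gamma_j).$$
The set $Z(\omega)$ is sparse, and $|S_j|\le kd^2\le d^3$.

Let $\mathcal R$ be the event that no line from $B(0,2L_0)$ makes more than $d^2$ jumps up to time $T$. On $\mathcal R$, we let $\mathcal Z$ consist of the sets $Z(\omega)$ of all realized chains. On $\mathcal R^c$, we let $\mathcal Z=\{\varnothing\}$. The first property of a family of certificates clearly holds.

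To check the second, assume that $\mathcal R\cap A_0(0)$ occurs. Let $\pi$ be a shortest open path from $B(0,L_0)$ to $S(0,2L_0)$. It is induced and contained in $B(0,2L_0)$.

Let $\gamma_1$ consist of the first $k$ sites of $\pi$. Given $\gamma_j$, let $v_j$ be the last site of $\pi$ that belongs to $\mathcal C(\gamma_j)$, and let $\gamma_{j+1}$ consist of the next $k$ sites of $\pi$. On $\mathcal R$, the starting points of $\gamma_j$ and $\gamma_{j+1}$ are at $\ell^\infty$-distance at most $k+2d^2\le3d^2$. The ends of $\pi$ are at $\ell^\infty$-distance at least $d^5$, so the construction can be carried out $d^2$ times.

No site of $\pi$ after $v_j$ is a relative of $\gamma_j$. The resulting chain $\omega$ is therefore realized. By (2.1), $\eta=1$ on $Z(\omega)$.

It remains to bound the weight. For a realized chain the sets $Z(\gamma_j)$ are disjoint. Lemma 1.2, applied to the sets $\gamma_j\cup\{v_j\}$, gives
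$$\mathbb E\big[\beta^{|Z(\omega)|}1\{\omega\text{ is realized}\}\big]\le\overline{\mathbb E}\Big[\prod_j1\{v_j\in\mathcal C(\gamma_j)\}\big(\beta^{N_T(\gamma_j)}+1\{\gamma_j\text{ is }S_j\text{-crowded}\}\big)\Big].$$

We sum over $(\gamma_j,v_j)$ in decreasing order of $j$, conditioning each time on the earlier families of lines. For $j\ge2$ there are $2d$ possible starting points of $\gamma_j$, so (3.3) yields a factor at most $1/2$. For $j=1$ there are $(2L_0+1)^d$ starting points. Together with Chernoff's bound for $\mathbb P[\mathcal R^c]$, this shows that
$$p_0\le(4L_0+1)^de^{-d^2+2\overline T}+(2L_0+1)^d\,2^{-d^2}\le e^{-d^2/2}\quad\text{for }d\ge c.\qquad∎$$

## 4. Construction of an infinite cluster

In this section we assume that $a\chi(t)>1$, and we set $\alpha=a/(2d)$. Classes always refer to $\sim_t$.

**Theorem 4.1** ($d\ge c$). *Under $\mu_{\alpha,t}$ there is an infinite open cluster with positive probability.*

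We fix $0<\varepsilon<1-\lambda(a)$. By (1.8) we can then fix $R\ge2$ such that
$$\frac\varepsilon2(1-\varepsilon)^{R-1}u_R(a)>8.$$
Both $\varepsilon$ and $R$ depend only on $a$ and $t$.

The first $D=4\lfloor\varepsilon d/4\rfloor$ coordinates are called *vertical*, and the others *horizontal*. We write $V(x)\in\mathbb Z^D$ for the vertical part of $x$. The *level* of $x$ is the sum of its vertical coordinates.

A *block from $x$* is a path $b=(b_1,\dots,b_R)$ such that $b_1=x+e_i$ for some $i\le D$, and whose $R-1$ steps use distinct horizontal coordinates, with arbitrary signs. The number of blocks from $x$ is $n_d=D\prod_{i=0}^{R-2}2(d-D-i)$. We set $\zeta=\mathbb E[\alpha^{-m(b)}]\ge1$. By Lemma 1.3 and the choice of $R$,
$$\alpha^R\zeta\,n_d\ge8\quad\text{for }d\ge c.\tag{4.1}$$

Let $Q$ be the law of the path $\gamma=(b^1,\dots,b^n)$ in which $b^1$ is a uniform block from $0$, and $b^{j+1}$ is a uniform block from the last site of $b^j$. The block $b^j$ lies at level $j$. We define
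$$W(\gamma)=\alpha^{-N_t(\gamma)}\,1\{\gamma\text{ is open}\}\prod_{j=1}^n\frac{\alpha^{-m(b^j)}}\zeta,\qquad W_n=\int W(\gamma)\,Q(d\gamma).$$
Averaging first over the opinions of the classes, and then over the rings, gives $\mathbb E[W_n]=1$. Our aim is to bound $\mathbb E[W_n^2]$ uniformly in $n$.

For two blocks $b,b'$, consider the forest with vertex set $b\cup b'$ and edge set $F(b)\cup F(b')$. Let $\kappa(b,b')$ be the number of its trees that meet both blocks, and set
$$\Lambda(b,b')=\zeta^{-2}\,\mathbb E\big[\alpha^{-m(b)-m(b')-\kappa(b,b')}\big].$$

**Lemma 4.2** ($d\ge c$). *One has $\Lambda(b,b')=1$ if $b\cap b'=\varnothing$. Moreover,*
$$\Lambda(b,b)=(\alpha^R\zeta)^{-1},\qquad\Lambda(b,b')\le c\,d^{|b\cap b'|}.\tag{4.2}$$

*Proof.* The first claim follows from independence, and the second from $\kappa(b,b)=R-m(b)$.

A tree meeting both blocks contains a common site. Its edges in $F(b)\cap F(b')$ form a forest on its common sites, so they are fewer than these sites. Therefore
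$$m(b)+m(b')+\kappa(b,b')\le|F(b)\cup F(b')|+|b\cap b'|.$$
A given set $F$ of edges is tied with probability at most $d^{-|F|}$, since each edge has two orientations and each site has at most one outgoing arrow. Summing over the boundedly many sets $F$ gives the last claim. ∎

For two paths $\gamma=(b^j)$ and $\gamma'=(b'^j)$, let $V_j$ and $V'_j$ be the vertical parts of $b^j$ and $b'^j$, and let $U_j=V_j-V'_j$. Level $j$ is called *close* if $|U_j|\le2$. Note that $|U_j|$ is even, and that $b^j$ and $b'^j$ are disjoint unless $U_j=0$.

**Lemma 4.3** ($d\ge c$). *There is a constant $c_1\ge1$ such that*
$$\mathbb E[W(\gamma)W(\gamma')]\le\Big(\prod_{j=1}^n\Gamma_j\Big)\exp\Big\{\frac cd\sum_{j=1}^n(1+|U_j|)^{-4}\Big\},\tag{4.3}$$
*where $\Gamma_j=c_1\Lambda(b^j,b'^j)$ if level $j$ is close and $b^j\ne b'^j$, and $\Gamma_j=\Lambda(b^j,b'^j)$ otherwise.*

*Proof.* Let $I$ be the number of classes meeting both $\gamma$ and $\gamma'$. Averaging over the opinions gives
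$$\mathbb E[W(\gamma)W(\gamma')]=\mathbb E\Big[\alpha^{-I}\prod_j\zeta^{-2}\alpha^{-m(b^j)-m(b'^j)}\Big].\tag{4.4}$$

Consider the forest on $\gamma\cup\gamma'$ formed by the tied edges of all the blocks. Let $\mathcal O$ be the set of roots of the trees disjoint from $\gamma'$, and $\mathcal O'$ the set of roots of the trees disjoint from $\gamma$. Each tree lies in a single class. Hence
$$I\le\sum_j\kappa(b^j,b'^j)+I',\tag{4.5}$$
where $I'$ is the number of classes meeting both $\mathcal O$ and $\mathcal O'$.

Let $\mathcal F$ be generated by all the ring times and by this oriented forest. Given $\mathcal F$, the directions of the rings are independent. The first ring at a site of $\gamma\cup\gamma'$ which is not a root is *forced*: it has a prescribed horizontal direction. Every other ring is uniform on the $2d$ directions, with at most four horizontal directions removed.

Choosing one pair in each class counted by $I'$, we see that
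$$\alpha^{-I'}\le\sum_{\mathcal M}\alpha^{-|\mathcal M|}\,1\{\text{each pair of }\mathcal M\text{ lies in one class, and these classes are distinct}\}.$$
Here $\mathcal M$ runs over the partial matchings between $\mathcal O$ and $\mathcal O'$, including the empty one. The conditional form of Lemma 1.2 gives
$$\mathbb E[\alpha^{-I'}\mid\mathcal F]\le\exp\Big\{\alpha^{-1}\sum_{r\in\mathcal O,\ r'\in\mathcal O'}\mathbb P[r\sim_tr'\mid\mathcal F]\Big\}.\tag{4.6}$$

We now bound these probabilities. Until they meet, the lines from $r$ and $r'$ read different rings. Given that a ring is vertical, its direction is uniform among the $2D$ vertical ones. Thus the successive values of $V(Y^r)-V(Y^{r'})$, up to the meeting, form an initial segment of a simple random walk on $\mathbb Z^D$. If $V(r)\ne V(r')$, the probability of meeting is therefore at most $h_D(V(r)-V(r'))$.

If $V(r)=V(r')$, follow the jumps of the two lines until one of them is vertical, lands in $\gamma\cup\gamma'$, or lands on the other line. Since both lines start at roots, none of these jumps is forced. Each is vertical with conditional probability at least $D/d$. Each is a horizontal jump of one of the other two kinds with conditional probability at most $(2R+1)/(2d-4)$. So, except with probability $c/d$, the procedure ends with a vertical jump. After such a jump, the lines meet with probability at most $h_D(e_1)\le c/d$.

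By Lemma 1.1 in dimension $D$, we have shown that, with $y=V(r)-V(r')$,
$$\mathbb P[r\sim_tr'\mid\mathcal F]\le\begin{cases}c/d&\text{if }|y|\le1,\\ c\,d^{-2}|y|^{-5}&\text{if }|y|\ge2.\end{cases}$$

If $r$ has level $j$ and $r'$ has level $i$, then $y=V_j-V'_i$. This vector satisfies $|y|\ge|i-j|$ and $|y|\ge|U_j|-|i-j|$. In particular, $|y|\le1$ is possible only when $|i-j|\le1$ and level $j$ is close. Each level contains at most $R$ points of $\mathcal O$ and at most $R$ points of $\mathcal O'$. Level $j$ contains no point of $\mathcal O$ if $b^j=b'^j$.

The roots $r$ at level $j$ therefore contribute to the exponent in (4.6) at most
$$c\,1\{\text{level }j\text{ is close},\ b^j\ne b'^j\}+\frac cd(1+|U_j|)^{-4}.$$
This bound is deterministic. We insert it, together with (4.5), in (4.4). The remaining factors depend on the first rings at different levels and are independent. This proves (4.3). ∎

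We next average over $Q\otimes Q$. Let $\Delta_j$ be the difference between the last sites of $b^j$ and $b'^j$, so that $U_j=V(\Delta_j)$. We write $P_\Delta$ and $E_\Delta$ when the two paths are started from sites $x,x'$ of the same level with $x-x'=\Delta$. All suprema over $\Delta$ below are over vectors of level $0$. We abbreviate $b=b^1$, $b'=b'^1$ and $\Lambda=\Lambda(b,b')$.

**Lemma 4.4** ($d\ge c$).
$$\sup_\Delta E_\Delta[(1+|U_j|)^{-4}]\le c\,j^{-3/2}\quad\text{for }j\ge1,\tag{4.7}$$
$$\delta_d:=\sup_{V(\Delta)\ne0}P_\Delta[\text{some level }j\ge1\text{ is close}]\to0\quad\text{as }d\to\infty,\tag{4.8}$$
$$E_0[\Lambda;\,b=b']\le\tfrac18,\qquad E_0[\Lambda]\le c,\qquad E_0[\Lambda;\,b\ne b',\,\Delta_1=0]\le c/d,\tag{4.9}$$
$$E_\Delta[\Lambda;\,U_1=0]\le c/d\quad\text{for }\Delta\ne0.\tag{4.10}$$

*Proof.* The process $U$ is a random walk with steps $e_i-e_{i'}$, where $i,i'$ are independent and uniform in $\{1,\dots,D\}$. Split the vertical coordinates into four equal groups, and sum within each group. This map does not increase the $\ell^1$-norm. It sends $U$ to a walk on the three-dimensional lattice $\{z\in\mathbb Z^4;\ \sum z_i=0\}$, whose step law does not depend on $d$.

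The $j$-step transition probabilities of this walk are at most $cj^{-3/2}$, and $(1+|z|)^{-4}$ is summable on the lattice. This proves (4.7).

For (4.8), fix $J$. By (4.7), some level $j>J$ is close with probability at most $cJ^{-1/2}$. No level $j\le J$ is close if $|U_0|>2J+2$. Otherwise, except with probability $c(J)/d$, the first $2J$ indices used are distinct and lie outside the support of $U_0$. In that case $|U_j|=|U_0|+2j\ge4$ for $1\le j\le J$. Letting $d$ and then $J$ tend to infinity gives (4.8).

The first bound in (4.9) follows from (4.1) and (4.2). Given $b$ and the sites $b'_1,\dots,b'_i$, $i\ge1$, the site $b'_{i+1}$ belongs to $b$ with probability at most $c/d$. Hence, by (4.2),
$$E_\Delta[\Lambda\mid b,b'_1]\le c\,\big(1+d\,1\{b'_1\in b\}\big).\tag{4.11}$$
Since $P_0[b_1'\in b]=1/D$, the second bound in (4.9) follows.

Under $P_0$, both $b_i$ and $b'_i$ are at distance $i$ from the common starting point, so common sites have the same index. Reveal the two blocks together, one index at a time. A coincidence has conditional probability at most $c/d$. It has conditional probability at most $c/d^2$ when the preceding sites differ, because two distinct sites have at most two common neighbors.

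On $\{b\ne b',\Delta_1=0\}$, at least one coincidence is of this second kind. The probability of this event together with $|b\cap b'|=\ell$ is thus at most $cd^{-\ell-1}$. With (4.2), this gives the third bound in (4.9).

Finally, let $\Delta\ne0$. We have $P_\Delta[U_1=0]\le1/D$, so by (4.11) it suffices to show that $P_\Delta[b'_1\in b]\le c/d^2$. The event $\{b'_1\in b\}$ requires $U_1=0$. If $V(\Delta)\ne0$, this determines both vertical steps. If $V(\Delta)=0$, the two vertical steps must agree. Then $b'_1\ne b_1$, and $b$ visits $b'_1$ with conditional probability at most $c/d$. This proves (4.10). ∎

*Proof of Theorem 4.1.* Let $q=\sqrt d$ and $p=q/(q-1)$. By (4.3) and Hölder's inequality,
$$\mathbb E[W_n^2]\le E_0\Big[\prod_{j\le n}\Gamma_j^p\Big]^{1/p}\,E_0\Big[\prod_{j\le n}(1+\varphi(U_j))\Big]^{1/q},\tag{4.12}$$
where $0\le\varphi(u)\le cd^{-1/2}(1+|u|)^{-4}$.

We treat the second expectation by Khas'minskii's argument. Expanding the product and using the Markov property and (4.7), we bound it by $\sum_{r\ge0}(cd^{-1/2})^r\le2$.

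For the first expectation, note that $\Gamma_j=1$ unless level $j$ is close. Since $\Gamma_j\le cd^R$, we also have $\Gamma_j^p\le2\Gamma_j$ for $d\ge c$. Set
$$f(\Delta)=\max_{0\le n'\le n}E_\Delta\Big[\prod_{j\le n'}\Gamma_j^p\Big].$$
Define
$$M_0=f(0),\qquad M_1=\sup_{\Delta\ne0,\ V(\Delta)=0}f(\Delta),\qquad M_2=\sup_{V(\Delta)\ne0}f(\Delta).$$
These three numbers are finite. Let $M$ be the largest of them.

The Markov property at the first level, combined with (4.9) and (4.10) respectively, gives
$$M_0\le1+\Big(\frac14+\frac cd\Big)M_0+c(M_1+M_2),\qquad M_1\le1+\frac cdM+2c_1M_2.$$

When $V(\Delta)\ne0$, we apply the Markov property at the first close level $\sigma\ge1$. The event $\{U_1=0\}$ is covered by (4.10). Outside this event, $U_\sigma\ne0$ whenever $\sigma<\infty$, because $|U_{\sigma-1}|\ge4$ if $\sigma\ge2$. In that case $\Gamma_\sigma^p\le2c_1$. Hence
$$M_2\le1+\Big(\frac cd+2c_1\delta_d\Big)M.$$

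Substituting the third inequality in the second, and both in the first, we obtain $M\le c+c(d^{-1}+\delta_d)M$. By (4.8), $M\le c$ for $d\ge c$, uniformly in $n$.

Thus (4.12) gives $\mathbb E[W_n^2]\le c$. Since $\mathbb E[W_n]=1$, the Cauchy–Schwarz inequality yields $\mathbb P[W_n>0]\ge1/c$. On this event, an open path with $nR$ sites starts at a neighbor of the origin. Letting $n$ tend to infinity proves the theorem. ∎

## 5. Conclusion

*Proof of Theorem 0.1.* Let $0<a<1/\chi(t)$, and choose $a'\in(a,1/\chi(t))$. Proposition 2.1 and Theorem 3.1 show that, for $\alpha=a/(2d)$ and $d\ge c$,
$$\mu_{\alpha,t}[\text{an open path joins }B(0,L_n)\text{ to }S(0,2L_n)]\le e^{-2^n}\quad\text{for all }n\ge0.\tag{5.1}$$
An infinite open cluster would produce such a crossing for all large $n$. There is therefore almost surely no infinite open cluster, and $\liminf_d2d\,\alpha_c(d,t)\ge a$.

If $a>1/\chi(t)$, Theorem 4.1 gives $\limsup_d2d\,\alpha_c(d,t)\le a$. This proves (0.2). The case $t=\infty$ is (0.3). ∎

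**Remark 5.1.**

(1) The bound (5.1) is a stretched exponential decay in $L_n$. The threshold below which the probabilities of crossing these annuli decay in this way therefore also satisfies (0.2).

(2) Fix $2/(e^2-1)<a<1$, and let $t_a$ solve $a\chi(t_a)=1$. Start the model from independent opinions of density $a/(2d)$. For each fixed $t<t_a$ there is no infinite open cluster at time $t$ when $d$ is large. For each fixed $t>t_a$ there is one with positive probability when $d$ is large. The dynamics thus creates percolation while preserving the density.

(3) Our arguments do not decide whether $\alpha_c(d)<p_c(d)$ for every $d\ge3$, nor whether $\alpha_c(d,t)$ is monotone in $t$ for fixed $d$. They also do not cover the model with stirring of [3], for which Lemma 1.2 is not available.

## References

1. C. Alves and R. Baldasso. Sharp threshold for two-dimensional majority dynamics percolation. arXiv:1912.06524.
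2. G. Amir and R. Baldasso. Percolation in majority dynamics. arXiv:1902.03349.
3. J. Astoquillca, F. Severo, R. Szabó and D. Valesin. Percolation on the stationary distributions of the voter model with stirring. arXiv:2412.09532.
4. J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. *J. Stat. Phys.* **48** (1987).
5. P. Charbonneau and M. Michelen. On the critical value of void percolation in high dimensions. arXiv:2611.07196.
6. J. T. Cox and R. Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Cambridge Philos. Soc.* **93** (1983).
7. A. Drewitz and P.-F. Rodriguez. High-dimensional asymptotics for percolation of Gaussian free field level sets. *Electron. J. Probab.* **20** (2015).
8. H. Kesten. Asymptotics in high dimensions for percolation. In *Disorder in Physical Systems*, 219–240. Oxford Univ. Press, 1990.
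9. J. L. Lebowitz and H. Saleur. Percolation in strongly correlated systems. *Phys. A* **138** (1986).
10. T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.
11. V. I. Marinov and J. L. Lebowitz. Percolation in the harmonic crystal and voter model in three dimensions. *Phys. Rev. E* **74** (2006).
12. B. Ráth. A short proof of the phase transition for the vacant set of random interlacements. *Electron. Commun. Probab.* **20** (2015).
13. B. Ráth and D. Valesin. Percolation on the stationary distributions of the voter model. *Ann. Probab.* **45** (2017), 1899–1951.
14. B. Ráth and D. Valesin. On the threshold of spread-out voter model percolation. *Electron. Commun. Probab.* **22** (2017).
15. A.-S. Sznitman. A lower bound on the critical parameter of interlacement percolation in high dimension. *Probab. Theory Related Fields* **150** (2011).
16. A.-S. Sznitman. On the critical parameter of interlacement percolation in high dimension. *Ann. Probab.* **39** (2011), 70–103.
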